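\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\intpart}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}
\title[Bounding terminal Gorenstein weighted projective space]{Bounding terminal Gorenstein weighted projective space in every dimension}
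\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25 (Primary); 11D68, 14J45, 52B20 (Secondary)}
\begin{abstract}
We prove that an $n$-dimensional terminal Gorenstein weighted projective space has degree and sum of weights at most $\exp(C\,2^{n/2})$, for an absolute constant $C$. Both bounds are sharp apart from the value of $C$, and they extend to terminal reflexive simplices. The examples that establish sharpness also disprove Wang's conjecture on the largest degree of a terminal Gorenstein Fano variety, in every odd dimension $n\geq 21$.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how quickly the degree of a terminal Gorenstein weighted projective space can grow with the dimension. These varieties were classified up to dimension ten by Kasprzyk~\cite{Kas13}, who observed that they are far fewer, and of far smaller degree, than their canonical counterparts. We show that the gap persists: on the doubly logarithmic scale, terminality halves the rate of growth. The problem is an arithmetic one about sums of unit fractions, and very little geometry is needed to follow the proofs. In~\S\ref{sec:examples} we construct examples of large degree. The upper bound occupies~\S\S\ref{sec:hollow}--\ref{sec:triangle}, and the theorems stated below are deduced in~\S\ref{sec:proofs}.

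\subsection*{Weights and unit fractions}
Let $X=\Proj(\lambda_0,\ldots,\lambda_n)$ be a well-formed weighted projective space, $n\geq 2$, and put $h:=\lambda_0+\ldots+\lambda_n$. Then $X$ is Gorenstein precisely when each weight divides $h$. In that case we call the integers $h/\lambda_i$ the \emph{orders} of $X$, and list them as $k_1\leq\ldots\leq k_{n+1}$. They satisfy
\begin{equation}\label{eq:orders}
\sum_{l=1}^{n+1}\frac{1}{k_l}=1,\qquad h=\lcm\{k_1,\ldots,k_{n+1}\},\qquad(-K_X)^n=\frac{k_1\cdots k_{n+1}}{h}.
\end{equation}
Conversely, any positive integers whose reciprocals sum to one are the orders of a well-formed Gorenstein weighted projective space; see~\cite{Nil07}.

Write $\{x\}$ for the fractional part of $x$. By~\cite[Proposition~2.3]{Kas13}, $X$ is terminal if and only if
\begin{equation}\label{eq:criterion}
f(\kappa):=\sum_{l=1}^{n+1}\left\{\frac{\kappa}{k_l}\right\}\geq 2\qquad\text{for all }\kappa\in\{2,\ldots,h-1\}.
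\end{equation}
Note that $f$ takes integer values. (The cited statement also asks that $f(\kappa)\leq n-1$ for $2\leq\kappa\leq h-2$. This follows from~\eqref{eq:criterion}, because $f(\kappa)+f(h-\kappa)\leq n+1$.)

\subsection*{Known bounds}
Let $y_0=2$, $y_{i+1}=y_i(y_i-1)+1$ be the Sylvester sequence. Nill~\cite{Nil07} proved that a Gorenstein weighted projective space of dimension $n\geq4$ satisfies the sharp bounds $(-K_X)^n\leq 2(y_{n-1}-1)^2$ and $h\leq y_n-1$. The degree bound was extended to canonical fake weighted projective spaces in~\cite{AKN15}, and to all canonical toric Fano varieties in~\cite{BKN22}. The sharp bound on $h$ for canonical weighted projective spaces is due to Liu~\cite{Liu26}. The logarithm of each of these bounds has order $2^n$. Terminality on its own does not lower this order~\cite[Lemma~3.7]{Kas13}.

Let $D(n)$ and $H(n)$ denote the largest degree and the largest sum of weights of an $n$-dimensional weighted projective space that is both terminal and Gorenstein. Their values for $4\leq n\leq10$ are given in~\cite[Tables~5 and~6]{Kas13}. Bie and Yu~\cite{BY26} have shown that $D(4)=648$ bounds the degree of every $\mathbb{Q}$-factorial terminal Gorenstein Fano fourfold of Picard number one. For general $n$ we know of no earlier upper bound for $D(n)$ or $H(n)$ of smaller order than Nill's.

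In the other direction, Wang~\cite[\S4]{Wan23} extended the extremal examples in dimensions $5$, $7$, and $9$ to a terminal Gorenstein weighted projective space of degree
\[
W(n):=2^{(n+1)/2}\left(y_{(n-1)/2}-1\right)^4
\]
in each odd dimension $n\geq5$. Wang conjectured that $W(n)$ is the largest degree of any terminal Gorenstein Fano $n$-fold.

\subsection*{Growth in higher dimensions}
Our main result is that Wang's examples have the correct order of growth.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the orders of every $n$-dimensional terminal Gorenstein weighted projective space satisfy
\begin{equation}\label{eq:main}
k_1k_2\cdots k_{n+1}=h\,(-K_X)^n\leq\exp\left(C\,2^{n/2}\right).
\end{equation}
For all sufficiently large $n$,
\[
\tfrac43\,2^{n/2}\leq\log D(n)\leq C\,2^{n/2}\qquad\text{and}\qquad\tfrac49\,2^{n/2}\leq\log H(n)\leq C\,2^{n/2}.
\]
\end{thm}

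The same bound holds for terminal reflexive simplices, and it limits the size of the classification (Corollary~\ref{cor:fake}). The conjectured value, however, is wrong even for weighted projective spaces, and by more than a constant factor.

\begin{thm}\label{thm:wang}
We have $D(n)>W(n)$ for every odd $n\geq21$, and $D(n)>W(n)^{1.01}$ for all sufficiently large odd $n$.
\end{thm}

We do not determine the best constants in Theorem~\ref{thm:main}; see Remark~\ref{rem:open}.

The idea behind the upper bound is the following. The remainder $1-1/k_1-\ldots-1/k_j$ is at least the reciprocal of its denominator, and this alone gives growth like that of the Sylvester sequence. When the remainder is very small, terminality produces a simplex without interior lattice points. This simplex is thin, and its thin directions give further small rational numbers whose denominators involve only some of the $k_l$. Typically the $k_l$ fall into two families, each of which can grow no faster than a Sylvester sequence. One exceptional configuration, a lattice triangle with sides of length two, needs a separate argument.

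\section{Examples of large degree}\label{sec:examples}
Wang's examples contain pairs of orders $(y_i,2y_i)$ and end with three equal orders. The example of largest degree in dimension ten~\cite[Table~5]{Kas13} has a similar shape, and begins with $3,4,6,8$. We keep the pairing, but show that the three equal orders are unnecessary.

\begin{prop}\label{prop:doubling}
Let either $q=6$ and $F=\{3,4,6\}$, or $q=12$ and $F=\{3,4,6,8\}$. Let $m_1,\ldots,m_s$ be positive integers with $\sum 1/m_i=1/q$, and put $L:=\lcm\{m_1,\ldots,m_s\}$. Suppose that $L/m_i$ is odd for at least three values of $i$. Then the elements of $F$, together with $m_1,\ldots,m_s,2m_1,\ldots,2m_s$, are the orders of a terminal Gorenstein weighted projective space with $h=2L$.
\end{prop}
\begin{proof}
In both cases $\sum_{k\in F}1/k=1-3/(2q)$, so the reciprocals sum to one. Each $k\in F$ divides $2q$, and $q\mid L$, so $h=2L$. We verify~\eqref{eq:criterion}. By hypothesis $f(L)\geq3/2$, hence $f(L)\geq2$.

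Let $2\leq\kappa<2L$ with $\kappa\neq L$, and choose $\kappa_0\in\{1,\ldots,2q\}$ congruent to $\kappa$ modulo $2q$. The sums $\sum_i\{\kappa/m_i\}$ and $\sum_i\{\kappa/(2m_i)\}$ are positive, and modulo $\Z$ they equal $\kappa_0/q$ and $\kappa_0/(2q)$ respectively. Therefore
\[
\sum_i\left\{\frac{\kappa}{m_i}\right\}\geq\frac{\kappa_0}{q}-\intpart{\frac{\kappa_0-1}{q}},\qquad\sum_i\left\{\frac{\kappa}{2m_i}\right\}\geq\frac{\kappa_0}{2q},
\]
and so
\[
f(\kappa)\geq\kappa_0-\sum_{k\in F}\intpart{\frac{\kappa_0}{k}}-\intpart{\frac{\kappa_0-1}{q}}.
\]
As $\kappa_0$ runs from $1$ to $2q$, the right-hand side takes the values
\begin{align*}
q=6:&\quad 1,2,2,2,3,2,2,2,2,3,4,2;\\
q=12:&\quad 1,2,2,2,3,2,3,2,2,3,4,2,2,3,3,2,3,2,3,3,3,4,5,2.
\end{align*}
Thus $f(\kappa)<2$ would force $\kappa_0=1$ and $\sum_i\{\kappa/(2m_i)\}=1/(2q)$. But then $\kappa$ is odd, so $\{\kappa/(2m_i)\}\geq1/(2m_i)$ for each $i$, and equality must hold throughout. This gives $\kappa\equiv1\pmod{2L}$, a contradiction.
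\end{proof}

The greedy expansion of $1/q$ fails the parity condition. It can be repaired in its last three terms, at the cost of only a bounded factor in the degree.

\begin{definition}\label{defn:Xn}
Let $n\geq8$. If $n$ is even put $e:=2$ and $s:=(n-2)/2$; if $n$ is odd put $e:=4$ and $s:=(n-3)/2$. Let $u_1:=q:=3e$ and $u_{i+1}:=u_i(u_i+1)$, and set
\[
a:=\frac{u_{s-2}}{e},\qquad b:=\frac{a^2+2a+3}{2},\qquad c:=\frac{a(a+2)b}{3}.
\]
We write $X_n$ for the $n$-dimensional weighted projective space whose orders are given by Proposition~\ref{prop:doubling} with
\[
(m_1,\ldots,m_s)=\big(u_1+1,\ldots,u_{s-3}+1,\ e(a+2),\ eb,\ ec\big).
\]
\end{definition}

For example, $X_8=\Proj(1,2,5,9,10,18,30,45,60)$.

\begin{lemma}\label{lem:Xn}
The space $X_n$ is well defined, terminal, and Gorenstein. It has
\[
h=2ec>\frac{u_{s-2}^4}{3e^3}\qquad\text{and}\qquad(-K_{X_n})^n=9\cdot2^{s-1}e^8c^3>\frac{2^s\,u_{s-2}^{12}}{48e^4}.
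\]
\end{lemma}
\begin{proof}
Each $u_i+1$ is odd, so $a$ is an odd multiple of $3$. Hence $b$ is an odd multiple of $3$, and $c$ is an odd integer divisible by $a$, $a+2$, and $b$. The identities
\[
\frac{1}{u_i}=\frac{1}{u_i+1}+\frac{1}{u_{i+1}},\qquad\frac1a=\frac{1}{a+2}+\frac1b+\frac1c
\]
show that $\sum1/m_i=1/q$. Since $m_1\cdots m_{s-3}=u_{s-2}/q=a/3$, we have $L=ec$ and $m_1\cdots m_s=e^3c^2$. The quotient $L/m_i$ is odd for the last three indices, so Proposition~\ref{prop:doubling} applies. The product of the elements of $F$ is $9e^3$, so~\eqref{eq:orders} gives the degree $9e^3\cdot2^s(e^3c^2)^2/(2ec)$. The inequalities follow from $c>a^4/6$.
\end{proof}

\section{Simplices without interior lattice points}\label{sec:hollow}
We need two classical results. The first is Banaszczyk's transference theorem~\cite{Ban93}: for a Euclidean lattice of rank $r\geq1$, the covering radius times the length of a shortest non-zero vector of the dual lattice is at most $r$. The second is due to Arkinstall~\cite{Ark80} and Rabinowitz~\cite{Rab89}: a lattice polygon without interior lattice points either has lattice width one, or is equivalent to $\conv\{(0,0),(2,0),(0,2)\}$.

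The next lemma is a quantitative form of a familiar projection argument; compare~\cite{KL88,NZ11}. We identify linear forms on $\R^{\{0\}\cup J}$ with vectors, so that $\varphi_l=\varphi(e_l)$, and we write $\one$ for the sum of the coordinates.

\begin{lemma}\label{lem:hollow}
There is an absolute constant $c_0\geq1$ with the following property. Let $j\geq2$ and $K:=j^{c_0}$. Let $J\subset\{1,\ldots,j\}$ be non-empty, and let $J'\subset J$ have at most three elements. Let $\Gamma\subset\R^{\{0\}\cup J}$ be a lattice of full rank containing $e_l$ for each $l\in J$. Suppose that $\one\in\Gamma^*$, and that no point of $\Gamma$ has all of its coordinates positive with sum one. Then one of the following holds, where all the forms named are non-zero elements of $\Gamma^*$ with entries of absolute value at most $K/2$:
\begin{enumerate}
\item\label{item:vanish}
there is a form $\varphi$ with $\varphi_l=0$ for all $l\in J'$;
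\item\label{item:cayley}
there are forms $\varphi,\psi$ with $\varphi+\psi=\one$ and $\varphi_l,\psi_l\in\{0,1\}$ for all $l\in J$;
\item\label{item:triangle}
$|J'|=3$, and there are forms $\varphi^A,\varphi^B,\varphi^C$ with sum $2\cdot\one$ such that the vectors $v_l:=(\varphi^A_l,\varphi^B_l,\varphi^C_l)$ are non-negative for $l\in J$, and linearly independent for $l\in J'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof \emph{bounded} means bounded by a fixed power of $j$. We construct, for $d\leq3$, forms $\varphi^0=\one,\varphi^1,\ldots,\varphi^d\in\Gamma^*$ with bounded entries such that $\pi:=(\varphi^0,\ldots,\varphi^d)$ maps $\Gamma$ onto $\Z^{d+1}$. We begin with $d=0$.

Suppose that the integer vectors $(\varphi^i_l)_{l\in J'}$, $0\leq i\leq d$, are linearly dependent; this is automatic when $d=3$. Cramer's rule gives a dependence with bounded integer coefficients, and~\eqref{item:vanish} holds.

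Otherwise $d\leq2$, and $Q:=\conv\{\pi(e_l)\mid l\in J\}$ is a $d$-dimensional lattice polytope in $\{1\}\times\R^d$. Suppose that $Q$ has no lattice point in its relative interior. Then $d\geq1$, and $Q$ either has lattice width one or is the triangle with sides of length two. We obtain forms as in~\eqref{item:cayley} or~\eqref{item:triangle} that are integer combinations of the $\varphi^i$. Their values on $J'$ lie in $\{0,1,2\}$, so by Cramer's rule their coefficients, and hence their entries, are bounded.

Finally, suppose that $p$ is a lattice point in the relative interior of $Q$. We construct $\varphi^{d+1}$. Let $z\in\R^{\{0\}\cup J}$ be the point whose coordinates all equal $1/(|J|+1)$. Each facet of $Q$ is cut out by an integral form with bounded coefficients that is non-negative on $Q$, and so is at least $1$ at $p$. Hence there exists $\tau>0$, with $1/\tau$ bounded, such that $(1+\tau)p-\tau\pi(z)\in Q$. Write this point as $\pi(w')$ with $w'\in\conv\{e_l\mid l\in J\}$. Then $w:=(w'+\tau z)/(1+\tau)$ satisfies $\pi(w)=p$, and its coordinates are at least some $\eta>0$ with $1/\eta$ bounded.

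The set $\Gamma\cap\pi^{-1}(p)$ is a non-empty coset of $\Gamma_0:=\Gamma\cap\ker\pi$. By hypothesis it has no point at Euclidean distance less than $\eta$ from $w$. Thus $\Gamma_0\neq0$, and its covering radius is at least $\eta$. By transference there is a primitive $\chi\in\Gamma_0^*\subset\ker\pi$ of length at most $j/\eta$. Since $\Gamma_0$ is a direct summand of $\Gamma$, we can extend $\chi$ to some $\varphi^{d+1}\in\Gamma^*$. The difference $\varphi^{d+1}-\chi$ is a real combination of $\varphi^0,\ldots,\varphi^d$. After subtracting an integer combination, we may assume that its coefficients lie in $[0,1)$. Then $\varphi^{d+1}$ has bounded entries. As $\chi$ is primitive, $(\pi,\varphi^{d+1})$ maps $\Gamma$ onto $\Z^{d+2}$.

The construction stops after at most three steps, so a single exponent $c_0$ suffices.
\end{proof}

\section{A recursive bound on the orders}\label{sec:recursion}
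From now on $k_1\leq\ldots\leq k_{n+1}$ are the orders of a terminal Gorenstein weighted projective space.

\begin{definition}
For $0\leq s\leq n$ and $1\leq l\leq n+1$ we set
\[
r_s:=\sum_{i>s}\frac{1}{k_i},\qquad a_l:=-\log r_{l-1},\qquad S_l:=a_1+\ldots+a_l.
\]
\end{definition}

Notice that $0=a_1<a_2<\ldots<a_{n+1}$, and that $a_l\leq\log k_l$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item\label{item:prefix}
If $\kappa$ is an integer with $2\leq\kappa<1/r_s$, then $\kappa r_s+\sum_{l\leq s}\{\kappa/k_l\}\geq2$.
\item\label{item:compare}
If $1\leq l\leq s\leq n+1$, then $k_lr_{l-1}\leq k_sr_{s-1}+s-l$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~\eqref{item:prefix} we have $\kappa<k_l\leq h$ for every $l>s$. The sum therefore equals $f(\kappa)$, and~\eqref{eq:criterion} applies. For~\eqref{item:compare}, iterate $k_lr_{l-1}=1+k_lr_l\leq1+k_{l+1}r_l$.
\end{proof}

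The upper bound in Theorem~\ref{thm:main} rests on the following recursion.

\begin{prop}\label{prop:recursion}
For $6\leq j\leq n$ we have
\[
S_{j+1}\leq\max\{2S_{j-1},\,4S_{j-3},\,8S_{j-5}\}+O(j\log j),
\]
where the implied constant is absolute.
\end{prop}

The proof takes up the rest of this section and the next. Fix $j$, let $K$ be as in Lemma~\ref{lem:hollow}, and write $x\lesssim x'$ for $x\leq x'+O(j\log j)$.

\subsection*{First reductions}
Let $t$ be the largest index in $\{1,\ldots,j\}$ such that
\begin{equation}\label{eq:drop}
2Kk_tr_t\leq1,
\end{equation}
or $t:=0$ if there is none. For $t<l\leq j$ we have $r_{l-1}<(1+2K)r_l$. This gives the first of the inequalities
\begin{equation}\label{eq:t}
a_{j+1}\lesssim a_{t+1},\qquad\log k_l\leq a_l+\log(j+1)\quad\text{for }l\leq t.
\end{equation}
The second follows from Lemma~\ref{lem:basic}\eqref{item:compare}, because $k_tr_{t-1}=1+k_tr_t\leq2$.

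Suppose that
\begin{equation}\label{eq:easy}
a_{t+1}\lesssim S_{j-3}.
\end{equation}
Then $a_j\leq a_{j+1}\lesssim S_{j-3}$, so $S_{j+1}\lesssim S_{j-1}+2S_{j-3}$, and Proposition~\ref{prop:recursion} follows. If $t\leq j-3$ then~\eqref{eq:easy} holds, since $r_t\geq1/(k_1\cdots k_t)$. We may therefore assume that $t\geq j-2$. Call an index $l\leq t$ \emph{old} if $l\leq j-3$, and \emph{new} otherwise.

For a set $I$ of indices put $L_I:=\lcm\{k_l\mid l\in I\}$. Choose $I\subset\{1,\ldots,t\}\setminus\{j\}$, maximal under inclusion, such that
\begin{equation}\label{eq:I}
L_I^2\leq(2K)^{2|I|}\prod_{l\in I}k_l\qquad\text{and}\qquad L_I\leq(2K)^{|I|}\prod_{l\in I\text{ old}}k_l.
\end{equation}
This is possible because the empty set satisfies~\eqref{eq:I}. Set
\[
J:=\{1,\ldots,t\}\setminus I,\qquad M:=2L_I,\qquad\mu:=\log(KM)+j\log(j+1).
\]
By~\eqref{eq:t} and~\eqref{eq:I},
\begin{equation}\label{eq:mu}
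2\mu\lesssim\sum_{l\in I}a_l,\qquad\mu\lesssim\sum_{l\in I\text{ old}}a_l,\qquad a_l\leq\mu\quad\text{for }l\in I.
\end{equation}
If $J$ is empty then $Mr_t$ is a positive integer, so $a_{t+1}\leq\mu$ and~\eqref{eq:easy} holds. Assume that $J$ is non-empty.

\subsection*{Short forms}
Let $\Gamma\subset\R^{\{0\}\cup J}$ be the lattice generated by the $e_l$, $l\in J$, and by
\[
g:=M\Big(r_te_0+\sum_{l\in J}\frac{e_l}{k_l}\Big).
\]
The coordinates of $g$ sum to the integer $M(1-\sum_{l\in I}1/k_l)$, so $\one\in\Gamma^*$. Suppose that a point of $\Gamma$ has positive coordinates with sum one. These coordinates lie in $(0,1)$, so they are $\kappa r_t$ and $\{\kappa/k_l\}$, $l\in J$, for some positive multiple $\kappa$ of $M$. As $\kappa\geq2$ and $\{\kappa/k_l\}=0$ for $l\in I$, this contradicts Lemma~\ref{lem:basic}\eqref{item:prefix}. Hence $\Gamma$ satisfies the hypotheses of Lemma~\ref{lem:hollow}.

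\begin{definition}
A form $\varphi\in\Gamma^*$ is \emph{short} if its entries have absolute value at most $K$. For $0\leq s\leq t$ we set
\begin{gather*}
R_s(\varphi):=\varphi_0r_t+\sum_{l\in J,\ l>s}\frac{\varphi_l}{k_l},\qquad U_s(\varphi):=\{l\in J\mid l\leq s,\ \varphi_l\neq0\},\\
d_s(\varphi):=\mu+\sum_{l\in U_s(\varphi)}a_l.
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:denominator}
Let $\varphi$ be short and $0\leq s\leq t$. If $R_s(\varphi)\neq0$ then $a_{s+1}\leq d_s(\varphi)$. Moreover, each of the following conditions implies that $R_s(\varphi)\neq0$:
\begin{enumerate}
\item[(P)]
the entries $\varphi_l$ with $l\in J$ and $l>s$ are non-negative, and at least one is positive;
\item[(M)]
$U_s(\varphi)$ is non-empty, does not contain $j$, and contains at most one new index.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $U:=U_s(\varphi)$. The $\varphi_l$ with $l\in J$ are integers, and
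\begin{equation}\label{eq:relation}
MR_s(\varphi)+\sum_{l\in U}\frac{M\varphi_l}{k_l}=\varphi(g)\in\Z.
\end{equation}
If $R_s(\varphi)\neq0$ then $Kr_s\geq|R_s(\varphi)|\geq1/(M\prod_{l\in U}k_l)$, and~\eqref{eq:t} gives $a_{s+1}\leq d_s(\varphi)$.

Under~(P) we have $R_s(\varphi)\geq1/k_t-Kr_t$, which is positive by~\eqref{eq:drop}.

Now assume~(M), and suppose that $R_s(\varphi)=0$. For $l\in U$ let $q_l$ be the denominator of $M\varphi_l/k_l$, and let $q$ be the least common multiple of the $q_l$. By~\eqref{eq:relation} these fractions sum to an integer. So every prime power dividing $q$ divides at least two of the $q_l$. Since $q_l\leq k_l$, and at most one element of $U$ is new, we get
\[
q^2\leq\prod_{l\in U}k_l,\qquad q\leq\prod_{l\in U\text{ old}}k_l.
\]
Each $k_l$ with $l\in U$ divides $2L_I\varphi_lq$. Hence $L_{I\cup U}\leq(2K)^{|U|}qL_I$, and $I\cup U$ satisfies~\eqref{eq:I}. This contradicts the maximality of $I$.
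\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
Let $J'$ be the set of new indices in $J$. Suppose that some non-zero short form $\varphi$ vanishes on $J'$. Then $R_t(\varphi)\neq0$: this follows from~(M) if $U_t(\varphi)$ is non-empty, and from $\varphi_0\neq0$ otherwise. By Lemma~\ref{lem:denominator} and~\eqref{eq:mu} we get $a_{t+1}\leq d_t(\varphi)\lesssim S_{j-3}$, which is~\eqref{eq:easy}. So we may assume that there is no such form. Then case~\eqref{item:cayley} or case~\eqref{item:triangle} of Lemma~\ref{lem:hollow} holds. The latter is treated in Lemma~\ref{lem:triangle} below.

Let $\varphi$ and $\psi$ be as in case~\eqref{item:cayley}. Each of them equals $1$ at some index in $J'$, so $t\geq j-1$. By~\eqref{eq:mu},
\begin{equation}\label{eq:split}
d_s(\varphi)+d_s(\psi)\lesssim S_s\qquad\text{whenever }I\subset\{1,\ldots,s\}.
\end{equation}
\begin{description}
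\item[$t=j-1$]
Each of $U_t(\varphi)$ and $U_t(\psi)$ contains exactly one new index. By~(M) and~\eqref{eq:split} we have $2a_j\lesssim S_{j-1}$. Since $a_{j+1}\lesssim a_j$ by~\eqref{eq:t}, we conclude that $S_{j+1}\lesssim2S_{j-1}$.
\item[$t=j$]
Here $j\in J$, and we may assume that $\varphi_j=1$. By~(P), $a_j\leq d_{j-1}(\varphi)$. If $R_j(\psi)\neq0$ then $a_{j+1}\leq d_j(\psi)=d_{j-1}(\psi)$, and~\eqref{eq:split} again gives $S_{j+1}\lesssim2S_{j-1}$.

If $R_j(\psi)=0$ then~(M) must fail, so $j-2$ and $j-1$ both lie in $U_j(\psi)$. In particular every element of $I$ is old, and $a_j\leq d_{j-3}(\varphi)$. Applying~(P) to $\psi$ gives
\[
a_{j-2}\leq d_{j-3}(\psi),\qquad a_{j-1}\leq d_{j-3}(\psi)+a_{j-2}.
\]
Furthermore $R_j(\varphi)=R_j(\one)=r_j\neq0$, so $a_{j+1}\leq d_{j-3}(\varphi)+a_j$. The four terms $a_{j-2},\ldots,a_{j+1}$ thus sum to at most $3d_{j-3}(\varphi)+3d_{j-3}(\psi)$, and $S_{j+1}\lesssim4S_{j-3}$ by~\eqref{eq:split}.\qedhere
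\end{description}
\end{proof}

\section{The exceptional triangle}\label{sec:triangle}
We keep the notation of~\S\ref{sec:recursion}, and assume that case~\eqref{item:triangle} of Lemma~\ref{lem:hollow} holds. Then $t=j$, the three new indices lie in $J$, and every element of $I$ is old. Put
\[
E:=2\mu-\sum_{l\in I}a_l,\qquad T_s:=S_s+E,\qquad T:=T_{j-3}=2\mu+\sum_{l\in J\text{ old}}a_l.
\]
By~\eqref{eq:mu} we have $E\lesssim0$. Hence the following lemma completes the proof of Proposition~\ref{prop:recursion}.

\begin{lemma}\label{lem:triangle}
We have $T_{j+1}\leq\max\{2T_{j-1},\,4T_{j-3},\,8T_{j-5}\}$.
\end{lemma}

Each $v_l$, $l\in J$, is one of six points: a vertex $A=(2,0,0)$, $B=(0,2,0)$, or $C=(0,0,2)$ of a triangle, or the midpoint $A'$, $B'$, or $C'$ of the opposite side. By a \emph{line} we mean one of the nine lines through two of these points. Every line $\ell$ is cut out by a short form $\varphi^\ell$, in the sense that $\varphi^\ell_l=0$ exactly when $v_l\in\ell$. For example, $BC$, $B'C'$, and $AA'$ are cut out by $\varphi^A$, $\varphi^A-\one$, and $\varphi^B-\varphi^C$. For the three sides, $\varphi^\ell$ is non-negative on $J$. Set
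\[
d(\ell):=d_{j-3}(\varphi^\ell)=\mu+\sum_{l\in J\text{ old},\ v_l\notin\ell}a_l.
\]
We call $\ell$ \emph{admissible} if it is a side, or if $v_l\notin\ell$ for some old $l\in J$. Write
\[
(x_1,x_2,x_3,x_4):=(a_{j-2},a_{j-1},a_j,a_{j+1}),\qquad(p_1,p_2,p_3):=(v_{j-2},v_{j-1},v_j).
\]
The points $p_1,p_2,p_3$ are not collinear. Applying Lemma~\ref{lem:denominator} to $\pm\varphi^\ell$, with $s=j-3,\ldots,j$, gives:
\begin{align}
x_1&\leq d(\ell)&&\text{if $\ell$ is admissible;}\label{eq:1}\\
x_2&\leq d(\ell)&&\text{if $\ell$ is admissible and $p_1\in\ell$;}\label{eq:2}\\
x_3&\leq d(p_1p_2);\label{eq:3}\\
x_3&\leq x_1+d(\ell)&&\text{if $p_2\in\ell$ and $p_1\notin\ell$;}\label{eq:4}\\
x_4&\leq x_1+d(p_2p_3);\label{eq:5}\\
x_4&\leq x_2+d(p_1p_3).\label{eq:6}
\end{align}
Here~(P) applies in~\eqref{eq:3}, and in~\eqref{eq:1} and~\eqref{eq:2} when $\ell$ is a side. In all other cases~(M) applies.

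\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
Write the maximum as $4(T+\sigma)$, so that $\sigma\geq0$, and suppose for a contradiction that $T_{j+1}>4(T+\sigma)$. Put $x:=x_1+x_2+x_3+x_4$ and $u:=a_{j-4}+a_{j-3}$. Using $T_{j-1}\leq2(T+\sigma)$ and $2T_{j-5}\leq T+\sigma$, we obtain
\begin{gather}
x>3T+4\sigma,\qquad x_3+x_4>2T+2\sigma,\qquad x_3+x_4>T+x_1+x_2,\label{eq:fail}\\
2u\geq T-\sigma.\label{eq:u}
\end{gather}

\medskip\noindent\textbf{Step 1: up to symmetry, $(p_1,p_2,p_3)=(B',A',A)$.}
If three lines cover all six points, then their values of $d$ sum to at most $2T$. By~\eqref{eq:1}, \eqref{eq:3}, and~\eqref{eq:5} we have $x_3+x_4\leq d(p_1p_2)+d(p_2p_3)+d(\ell)$ for every admissible $\ell$. So~\eqref{eq:fail} implies:
\begin{equation}\label{eq:cover}
\text{no admissible line contains all the points off $p_1p_2\cup p_2p_3$.}
\end{equation}
Any two of the lines $AB$, $AC$, $AA'$, together with a suitable side, cover the six points. Hence $p_2$ is not a vertex, and we may assume that $p_2=A'$. The lines through $A'$ are $BC$, $AA'$, $A'B'$, and $A'C'$. The pairs $\{BC,A'B'\}$ and $\{BC,A'C'\}$ are excluded by~\eqref{eq:cover}, using the sides $AB$ and $AC$ respectively. Up to exchanging $B$ and $C$, five triples $(p_1,p_2,p_3)$ remain. We rule out four of them.
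\begin{description}
\item[$(B',A',C')$]
By~\eqref{eq:1}--\eqref{eq:3} and~\eqref{eq:5},
\[
x\leq d(AB)+d(BC)+d(AC)+d(A'B')+d(A'C').
\]
Each point lies on at least two of these five lines, so $x\leq3T$. This contradicts~\eqref{eq:fail}.
\item[$(A,A',C)$ and $(A,A',B')$]
By~\eqref{eq:2}, \eqref{eq:3}, and~\eqref{eq:6},
\[
x_3+x_4\leq d(AA')+d(AC)+d(AB)\leq2T.
\]
This contradicts~\eqref{eq:fail}.
\item[$(C,A',A)$]
By~\eqref{eq:cover} the line $B'C'$ is not admissible, so $v_l\in\{B',C'\}$ for all old $l\in J$. Therefore $d(A'C')+d(AC)=T$. Now~\eqref{eq:4} and~\eqref{eq:6} give $x_3+x_4\leq x_1+x_2+T$, contradicting~\eqref{eq:fail}.
\end{description}
The fifth triple is $(B',A',A)$.

\medskip\noindent\textbf{Step 2: constraints on the old indices.}
Let $\alpha$ be the sum of the $a_l$ over the old $l\in J$ with $v_l=A$. Define $\beta,\gamma,\alpha',\beta',\gamma'$ in the same way from $B,C,A',B',C'$. Then
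\[
T=2\mu+\alpha+\beta+\gamma+\alpha'+\beta'+\gamma',
\]
and
\begin{align*}
d(BC)&=\mu+\alpha+\beta'+\gamma',&d(AA')&=\mu+\beta+\gamma+\beta'+\gamma',\\
d(AC)&=\mu+\beta+\alpha'+\gamma',&d(BB')&=\mu+\alpha+\gamma+\alpha'+\gamma',\\
d(AB)&=\mu+\gamma+\alpha'+\beta',&d(CC')&=\mu+\alpha+\beta+\alpha'+\beta',\\
d(A'B')&=\mu+\alpha+\beta+\gamma+\gamma',&d(B'C')&=\mu+\alpha+\beta+\gamma+\alpha'.
\end{align*}
The inequalities~\eqref{eq:3}--\eqref{eq:6} now read
\begin{align*}
x_3&\leq d(A'B'),&x_3&\leq x_1+d(BC),\\
x_4&\leq x_1+d(AA'),&x_4&\leq x_2+d(AC).
\end{align*}
Combining these with~\eqref{eq:1} and~\eqref{eq:2} gives the upper bounds in Table~\ref{tab:constraints}. Comparing each bound with~\eqref{eq:fail} gives the constraint beside it. The first three rows apply~\eqref{eq:1} and~\eqref{eq:2} only to sides. Row~(b) gives $\gamma>0$, so the lines $B'C'$ and $BB'$ used in the later rows are admissible. Rows~(a) and~(f) give $\alpha'>0$.

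\begin{table}[tb]
\centering
\caption{The constraints obtained in Step~2 of the proof of Lemma~\ref{lem:triangle}.}
\label{tab:constraints}
\small
\begin{tabular}{cll}
\toprule
&Upper bound&Constraint\\
\midrule
(a)&$x\leq3d(BC)+3d(AC)$&$\gamma'>\gamma+\sigma$\\
(b)&$x_3+x_4\leq d(A'B')+d(AA')+d(AB)$&$\gamma>\alpha+\alpha'+\mu+2\sigma$\\
(c)&$x_3+x_4\leq d(A'B')+d(AA')+d(BC)$&$\gamma'>2\alpha'+\mu+2\sigma$\\
(d)&$x_3+x_4\leq d(A'B')+d(AC)+d(B'C')$&$\beta>2\beta'+\mu+2\sigma$\\
(e)&$x_3+x_4\leq d(A'B')+d(AC)+d(BB')$&$\gamma'>2\beta'+\mu+2\sigma$\\
(f)&$x\leq2d(AB)+2d(B'C')+d(BC)+d(AC)$&$\gamma+2\alpha'>\gamma'+4\sigma$\\
(g)&$x\leq2d(AB)+d(BB')+d(A'B')+d(AA')$&$2\gamma>\alpha+\beta+\mu+4\sigma$\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\textbf{Step 3: bounds on $a_{j-4}$ and $a_{j-3}$.}
Say that an old index $l$ \emph{avoids} $\ell$ if either $l\in I$, or $l\in J$ and $v_l\notin\ell$. We claim that
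\begin{equation}\label{eq:avoid}
2a_l\leq d(\ell)\qquad\text{if $l$ avoids $\ell\in\{AB,BC,CC'\}$.}
\end{equation}
If $l\in I$ then $a_l\leq\mu$, and $d(\ell)\geq2\mu$ because $\gamma,\gamma',\beta>\mu$. Let $l\in J$. If $R_{l-1}(\varphi^\ell)\neq0$, then Lemma~\ref{lem:denominator} gives $a_l\leq d_{l-1}(\varphi^\ell)\leq d(\ell)-a_l$. This covers the sides, by~(P). By~(M) it also covers $CC'$, unless $l$ is the first index in $J$ with $v_l\notin CC'$. In that case, since $\beta>0$ and $\alpha'>0$, there is a later old index $l'\in J$ with $v_{l'}\notin CC'$. Then $2a_l\leq a_l+a_{l'}\leq d(CC')$, and the claim is proved.

In the same way, (P) with $s=j-5$ gives
\begin{equation}\label{eq:both}
2a_{j-4}+a_{j-3}\leq d(\ell)
\end{equation}
whenever $j-4,j-3\in J$ and $\ell$ is a side containing neither $v_{j-4}$ nor $v_{j-3}$.

\medskip\noindent\textbf{Step 4: the contradiction.}
We show that $2u<T-\sigma$, contrary to~\eqref{eq:u}.

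Suppose first that one of the indices $j-4$, $j-3$ avoids $AB$ and that the other avoids $BC$ or $CC'$. By~\eqref{eq:avoid}, $2u$ is at most one of
\[
d(AB)+d(BC)=T+\beta'-\beta,\qquad d(AB)+d(CC')=T+\alpha'+\beta'-\gamma'.
\]
Both are less than $T-\sigma$, by~(c), (d), and~(e).

The lines $BC$ and $CC'$ meet only at $C$, and $C\notin AB$. So in all remaining cases both indices lie in $J$, and the points $v_{j-4},v_{j-3}$ either both equal $C$ or both lie in $\{A,B,C'\}$.
\begin{description}
\item[Both equal to $C$]
By~(a), $2u\leq2\gamma<\gamma+\gamma'-\sigma\leq T-\sigma$.
\item[Both in $\{A,B\}$]
By~(g) and~(a),
\[
2u\leq2(\alpha+\beta)<\alpha+\beta+\gamma+\gamma'-4\sigma\leq T-\sigma.
\]
\item[Both in $\{A,C'\}$]
By~\eqref{eq:avoid} and~\eqref{eq:both} we have $4u\leq3d(BC)$. By~(b), (d), and~(f),
\[
3d(BC)-2T=\alpha+\beta'+\gamma'-\mu-2(\beta+\gamma+\alpha')<-4\sigma.
\]
\item[$v_{j-4}=C'$ and $v_{j-3}=B$]
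Write $6u=2(2a_{j-4}+a_{j-3})+4a_{j-3}+2a_{j-4}$. By~\eqref{eq:avoid} and~\eqref{eq:both},
\[
6u\leq2d(AC)+2d(CC')+d(BC)=3T+\beta+\alpha'-3\gamma-\mu.
\]
This is less than $3T-3\sigma$, by~(b) and~(g).
\item[$v_{j-4}=B$ and $v_{j-3}=C'$]
The same decomposition gives
\[
6u\leq2d(AC)+2d(BC)+d(CC')=3T+\gamma'-3\gamma-\mu.
\]
This is less than $3T-3\sigma$, by~(b) and~(f).\qedhere
\end{description}
\end{proof}

\section{Bounds in every dimension}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a theorem of Curtiss~\cite{Cur22}, a sum of $s$ unit fractions that is less than one is at most $1-1/(y_s-1)$. Hence $S_l$ is bounded by an absolute constant for $l\leq6$. For $5\leq l\leq n+1$ put
\[
\Theta_l:=\max\big\{2^{-i/2}S_i\mid i=l,\,l-2,\,l-4\big\}.
\]
Proposition~\ref{prop:recursion} gives $\Theta_{j+1}\leq\Theta_{j-1}+O(2^{-j/2}j\log j)$ for $6\leq j\leq n$. The error terms are summable, so $S_{n+1}=O(2^{n/2})$. Since $k_{n+1}r_n=1$, Lemma~\ref{lem:basic}\eqref{item:compare} gives $\log k_l\leq a_l+\log(n+2-l)$. Therefore
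\[
\log(k_1\cdots k_{n+1})\leq S_{n+1}+\log\big((n+1)!\big)=O(2^{n/2}).
\]
This proves~\eqref{eq:main}. Both $h$ and $(-K_X)^n$ are positive integers, so the upper bounds on $D(n)$ and $H(n)$ follow.

For the lower bounds we use $X_n$, in the notation of Definition~\ref{defn:Xn}. When $s\geq5$ we have $\log u_{s-2}\geq2^{s-5}\log u_3$. For even $n$, $u_3=1806$ and $2^{s-5}=2^{n/2}/64$. For odd $n$, $u_3=24492$ and $2^{s-5}=2^{n/2}/(64\sqrt2)$. Now
\[
\frac{12\log1806}{64}>1.405,\qquad\frac{12\log24492}{64\sqrt2}>1.339.
\]
By Lemma~\ref{lem:Xn},
\[
\log D(n)\geq1.339\cdot2^{n/2}-O(1),\qquad\log H(n)\geq\tfrac13\cdot1.339\cdot2^{n/2}-O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wang}]
Let $n=2s+3$ with $s\geq5$. Since $y_4=1807$ and $y_{i+1}<y_i^2$, we have
\[
W(n)=2^{s+2}(y_{s+1}-1)^4<2^{s+2}\left(1807^4\right)^{2^{s-3}}.
\]
On the other hand, Lemma~\ref{lem:Xn} gives
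\[
(-K_{X_n})^n>\frac{2^s}{12288}\left(24492^3\right)^{2^{s-3}}.
\]
As $24492^3/1807^4>1.37$, it follows that
\[
\frac{(-K_{X_n})^n}{W(n)}>\frac{1.37^{2^{s-3}}}{49152}.
\]
This exceeds one when $s\geq9$, that is, when $n\geq21$. The second claim holds because $\log1.37>0.0104\cdot\log(1807^4)$.
\end{proof}

\subsection*{Terminal reflexive simplices}
A reflexive simplex $P$ is \emph{terminal} if its only lattice points are its vertices and the origin. Such simplices correspond to terminal Gorenstein fake weighted projective spaces. We write $\Vol(P)$ for the normalised volume, and $\mult(P)$ for the index of the sublattice generated by the vertices.

\begin{cor}\label{cor:fake}
Let $C$ be the constant of Theorem~\ref{thm:main}.
\begin{enumerate}
\item
If $P$ is an $n$-dimensional terminal reflexive simplex with toric variety $X$, then $\Vol(P)\cdot(-K_X)^n\leq\exp(C\,2^{n/2})$. In particular the volume, the multiplicity, and the degree each satisfy this bound.
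\item
There are at most $\exp(2C\,2^{n/2})$ terminal Gorenstein weighted projective spaces of dimension $n$.
\end{enumerate}
\end{cor}
\begin{proof}
With respect to the sublattice generated by its vertices, $P$ is still terminal and reflexive, and it defines a weighted projective space $Y$; see~\cite{Kas09}. If $h$ is the sum of the weights of $Y$, then $\Vol(P)=h\mult(P)$ and $(-K_X)^n=(-K_Y)^n/\mult(P)$. So~(i) follows from~\eqref{eq:main}.

For~(ii), put $Z:=\exp(C\,2^{n/2})$. The number of tuples of $n+1$ integers $k_l\geq2$ with product at most $Z$ is at most $Z^2\big(\sum_{k\geq2}k^{-2}\big)^{n+1}\leq Z^2$.
\end{proof}

\begin{remark}\label{rem:open}
The constant $C$ is effective, but the proof gives a value much larger than the lower bounds. We do not know the exact value of $D(n)$ for any $n\geq11$. Nor do we know whether $\log D(n)\sim\log(-K_{X_n})^n$, or whether $D(n)=W(n)$ for odd $n$ with $11\leq n\leq19$.

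Our upper bound concerns simplices, and we have not extended it to higher Picard number. There Wang's conjecture already fails for $n=5$: the smooth Fano variety $\Proj(\mathcal{O}\oplus\mathcal{O}(4))$ over $\Proj^4$ has degree $(9^5-1)/4=14762$, whereas $W(5)=10368$. Theorem~\ref{thm:wang} shows that restricting to Picard number one does not rescue the conjecture.
\end{remark}

\end{document}
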